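\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{enumitem}
\setenumerate{label={\rm (\alph{*})}}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vJ}{\mathbf{J}}
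\newcommand{\vG}{\mathbf{G}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\D}{{\rm d}}
\newcommand{\dt}{\,{\rm d}t}


\begin{document}

\title[Existence and ill posedness for full Euler]{Global existence and ill posedness for the full Euler system with multiplicative white noise and general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

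\begin{abstract}
We study the full Euler system with multiplicative white noise in a smooth bounded domain. Every initial datum with finite energy and entropy bounded below gives rise to a global weak solution satisfying the entropy inequality and the total energy balance. The solution is unique up to a stopping time. If this time is finite, the solution branches into infinitely many solutions, which also satisfy the local energy balance. For arbitrary initial density and temperature, a uniformly small change of the velocity makes the branching instantaneous. An example shows that existence fails if the local energy balance is required at all times. The results hold for the deterministic system as well.
\end{abstract}

\maketitle

\section{Introduction}

The convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS} has produced many initial data for which the equations of gas dynamics have infinitely many entropy solutions. They include data with piecewise constant density and temperature \cite{FKKM} and Riemann data with shocks \cite{KKMM}. Chiodaroli and Feireisl \cite{CF} proved that such ``wild'' data are dense, with solutions that are local in time. Global versions are known for the isentropic system, see Chen, Vasseur, Yu \cite{CVY} and, with the local energy inequality, Boutros and Markfelder \cite{BM}. All these data are specially prepared. Whether \emph{every} finite energy datum admits a global entropy solution is Open Problem I in Feireisl's survey \cite{Fe}. For the incompressible system on the torus, with the total energy inequality, the corresponding question was recently settled by Demmel and Wiedemann \cite{DW}. They leave open both physical boundaries and the local energy inequality.

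Noise does not restore uniqueness, see \cite{BFH1}. Chiodaroli, Feireisl, and Flandoli \cite{CFF} considered the \emph{full Euler system}
\begin{equation}\label{I1}
\begin{split}
\D\vr+\Div\vm\dt&=0,\\
\D\vm+\Div(\vr\vu\otimes\vu)\dt+\nabla p\dt&=-\tfrac12\vm\circ\D W,\\
\D E+\Div\big((E+p)\vu\big)\dt&=-E\circ\D W,
\end{split}
\end{equation}
where $W$ is a scalar Wiener process, $\circ$ denotes Stratonovich integration, and
\[
\vm=\vr\vu,\quad p=\vr\vt,\quad E=\tfrac12\vr|\vu|^2+c_v\vr\vt,\quad c_v=\frac1{\gamma-1},\quad\gamma>1.
\]
With $s=c_v\log\vt-\log\vr$, the entropy inequality and the boundary condition are
\begin{equation}\label{I2}
\D(\vr s)+\Div(s\vm)\dt\ge-c_v\vr\circ\D W,\qquad \vm\cdot\vn|_{\partial Q}=0.
\end{equation}
For piecewise constant $\vr_0,\vt_0$, they found a momentum $\vm_0$ of large energy that generates infinitely many global solutions.

Our aim is to treat general data. We prove global existence for all data with finite energy and entropy bounded below, and we show that the solution is either unique or one of infinitely many. The second case occurs immediately for any $\vr_0,\vt_0$ and a dense set of momenta. The answer to the question in \cite{Fe} turns out to depend on the form of the energy balance. For the data just described it is positive with the total energy balance, and negative with the local one.

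The proof starts from a convex class of relaxed solutions, related to the dissipative solutions of \cite{BFH2}. As long as none of them has an energy defect, they all coincide with one weak solution. Once a defect appears, restarting and taking convex combinations turns it into a reserve of energy. This reserve pays for a regularization at a time dependent scale, after which convex integration applies. The same mechanism is used in \cite{DW}, which builds on \cite{SW} and also points out the link between defect and non-uniqueness. In our setting the regularization must respect the wall, the entropy inequality, and the possible vacuum. We then let density, entropy, and velocity oscillate together at fixed pressure, in the spirit of \cite{GKS}, and treat the energy flux as an unknown, as in \cite{GK,Ma,BM}. Before the branching, the local energy balance comes from a duality argument.

The results are stated in Section \ref{M}. Section \ref{P} proves existence and the branching alternative. Wild data are constructed in Section \ref{W}, and the counterexample in Section \ref{N}. The Appendix contains a lemma on positive stresses and the extension to random data.

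\section{Main results}\label{M}

Throughout, $Q\subset\R^N$, $N=2,3$, is a bounded domain of class $C^\infty$. The process $W$ is defined on a probability space with a complete right continuous filtration $\{\mathfrak F_t\}_{t\ge0}$. On the vacuum set $\{\vr=0\}$ we require $\vm=0$, $E=0$, and we set $\vu=0$, $\vt=0$, $\vr s=0$. We omit $\D x$ and $\D t$ when no confusion can arise.

Fix $\underline s\in\R$. A \emph{finite energy datum} is a triple $[\vr_0,\vm_0,E_0]\in L^1(Q)$ with $\vr_0\ge0$ and $\int_Q\vr_0>0$, such that $\vt_0>0$ and $s_0\ge\underline s$ on $\{\vr_0>0\}$.

\begin{Definition}\label{D1}
A progressively measurable $L^1(Q)$-valued process $[\vr,\vm,E]$ on $[0,\infty)$ is a \emph{finite energy weak solution} of \eqref{I1}, \eqref{I2} if the following holds a.s.
\begin{itemize}
\item We have $\vr\ge0$, and $\vt>0$, $s\ge\underline s-c_vW$ a.e. on $\{\vr>0\}$.
\item Let $\varphi\in C^1(\Qb)$ and $\bfphi\in C^1(\Qb;\R^N)$, $\bfphi\cdot\vn|_{\partial Q}=0$. Then $\int_Q\vr\varphi$ and $\int_Q\vm\cdot\bfphi$ are continuous semimartingales, and for all $\tau\ge0$
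\begin{align}
\int_Q(\vr(\tau)-\vr_0)\varphi&=\int_0^\tau\!\!\int_Q\vm\cdot\nabla\varphi,\label{M1}\\
\int_Q(\vm(\tau)-\vm_0)\cdot\bfphi&=\int_0^\tau\!\!\int_Q(\vr\vu\otimes\vu+p\II):\nabla\bfphi-\frac12\int_0^\tau\!\Big(\int_Q\vm\cdot\bfphi\Big)\circ\D W.\label{M2}
\end{align}
\item For $0\le\varphi\in C^1(\Qb)$, the entropy production
\begin{equation}\label{M3}
\int_Q(\vr s(\tau)-\vr_0s_0)\varphi-\int_0^\tau\!\!\int_Qs\vm\cdot\nabla\varphi+\int_0^\tau\!\Big(\int_Qc_v\vr\varphi\Big)\circ\D W
\end{equation}
agrees for a.a. $\tau$ with a non-negative non-decreasing function.
\item The total energy balance $\int_QE(\tau)=\exp(-W(\tau))\int_QE_0$ holds for a.a. $\tau$.
\end{itemize}
\end{Definition}

We say that the \emph{local energy balance} holds in a relatively open, possibly random, set $O\subset(0,\infty)\times\Qb$ if $(E+p)\vu\in L^1_{\rm loc}(O)$ and
\[
\iint\exp(W)\big(E\partial_t\varphi+(E+p)\vu\cdot\nabla\varphi\big)=0\quad\text{for all }\varphi\in C^1_c(O).
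\]
For $O=(0,\infty)\times\Qb$, the Stratonovich product rule turns this into
\begin{equation}\label{M4}
\int_Q(E(\tau)-E(\sigma))\varphi=\int_\sigma^\tau\!\!\int_Q(E+p)\vu\cdot\nabla\varphi-\int_\sigma^\tau\!\Big(\int_QE\varphi\Big)\circ\D W
\end{equation}
for $0<\sigma<\tau$ and $\varphi\in C^1(\Qb)$.

The weak solutions of \cite{CFF} will be called \emph{strict}. They satisfy \eqref{M1} and \eqref{M2}, the quantity \eqref{M3} is non-negative, the energy flux is integrable, and \eqref{M4} holds also for $\sigma=0$. No lower bound is imposed on their entropy.

\begin{Theorem}\label{T1}
For every finite energy datum there is a number $T^*\in[0,\infty]$ such that the stopping time
\[
\tau^*=\inf\Big\{\tau\ge0:\ \int_0^\tau\exp\big(-\tfrac12W(t)\big)\dt\ge T^*\Big\}
\]
has the following properties.
\begin{enumerate}
\item There exists a finite energy weak solution on $[0,\infty)$.
\item Any two finite energy weak solutions coincide a.s. on $[0,\tau^*)$. On this interval the solution is continuous in $L^1(Q)$ and produces no entropy. It satisfies the local energy balance in every relatively open subset of $(0,\tau^*)\times\Qb$ on which $|\vu|+\vt$ is bounded.
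\item If $T^*<\infty$, then $\tau^*<\infty$ a.s. and there are infinitely many finite energy weak solutions, pairwise different on every subinterval of $(\tau^*,\infty)$. They satisfy the local energy balance in $(\tau^*,\infty)\times\Qb$. The functions $\vr^{\pm1}$, $\vt^{\pm1}$, $\vu$ are bounded on $I\times Q$ for every compact $I\subset(\tau^*,\infty)$.
\end{enumerate}
\end{Theorem}

In particular, a solution that produces entropy, for instance at a shock, is never unique. The next result removes the hypotheses of \cite{CFF} that $\vr_0,\vt_0$ be piecewise constant and that the energy be large.

\begin{Theorem}\label{T2}
Let a finite energy datum be given, with density $\vr_0$, temperature $\vt_0$, and velocity $\vu_0$. Let $a_k>0$, $\sum a_k<\infty$. Then there are frequencies $\lambda_k$ such that $T^*=0$ for the datum with the same density and temperature and with the velocity
\[
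\vu_0+\sum_{k=1}^\infty a_k\sin(\lambda_kx_1)\,\ve_2 .
\]
The infinitely many solutions in Theorem \ref{T1}{\rm(c)} then satisfy \eqref{M4} for all $0<\sigma<\tau$, and $[\vr,\vm,E](\sigma)$ converges to the datum in $L^1(Q)$ as $\sigma\to0$.
\end{Theorem}

\begin{Corollary}\label{C1}
There is an $L^1$-dense set of finite energy data each of which admits infinitely many global strict solutions. These are pairwise different on every time interval, and $\vr^{\pm1}$, $\vt^{\pm1}$, $\vu$ are bounded on $(0,T)\times Q$ for every $T<\infty$.
\end{Corollary}

One would like to have a strict solution for every datum. This is impossible.

\begin{Theorem}\label{T3}
There is a datum with $\vt_0=1$, $\vr_0\in C(\Qb)$, $1\le\vr_0\le3$, and $\vu_0\in L^r(Q)$ for all $r<3$, which admits no strict solution. With $\underline s=-2$, it has exactly one finite energy weak solution, and the energy flux of that solution is not integrable on any time interval.
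\end{Theorem}

\begin{Remark}
All statements are proved first for $W\equiv0$, that is, for the deterministic system. Theorems \ref{T1} and \ref{T2} extend to $\mathfrak F_0$-measurable data, see the Appendix.

Unlike \cite{CFF}, we need a smooth boundary. We do not claim the local energy balance across the single instant $\tau^*$, nor integrability of the energy flux as $t\downarrow\tau^*$. Thus in Theorem \ref{T2} the identity \eqref{M4} with $\sigma=0$ holds as a limit. Whether all data with bounded $\vr_0^{\pm1}$, $\vt_0^{\pm1}$, $\vu_0$ admit a global strict solution remains open.
\end{Remark}

\section{Proof of Theorem \ref{T1}}\label{P}

\subsection{Rescaling time}

We apply the change of variables of \cite{CFF} to all the unknowns. The function $\mathfrak t(\tau)=\int_0^\tau\exp(-W/2)\dt$ is a.s. a $C^1$ diffeomorphism of $[0,\infty)$, because $W$ spends an infinite time in $(-\infty,0]$. Write
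\begin{equation}\label{R1}
\vr(t)=\tilde\vr(\mathfrak t(t)),\quad\vm(t)=\exp\big(-\tfrac12W(t)\big)\tilde\vm(\mathfrak t(t)),\quad E(t)=\exp(-W(t))\tilde E(\mathfrak t(t)).
\end{equation}
The fluxes of mass, momentum, and energy acquire the factors $\exp(-W/2)$, $\exp(-W)$, and $\exp(-3W/2)$. Moreover $s=\tilde s-c_vW$, so that
\[
\D(\vr s)=\D(\vr\tilde s)+c_vW\Div\vm\dt-c_v\vr\circ\D W.
\]
By the Stratonovich product rule, \eqref{R1} maps a solution for $W\equiv0$ to an adapted solution of \eqref{I1}, \eqref{I2}. The entropy production and the local energy balance are carried along. Conversely, the same rule, applied to a countable dense family of test functions, shows that almost every path of a solution has the form \eqref{R1}. We therefore assume $W\equiv0$ from now on.

\subsection{The phase space}

We use the variables $U=(\vr,\vm,S)$, $S=\vr(s-\underline s)$, in the set $\mathcal D=\{\vr>0,\ S\ge0\}\cup\{0\}$. Then
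\[
p(U)=\vr^\gamma\exp\Big(\frac{\underline s+S/\vr}{c_v}\Big),\qquad E(U)=\frac{|\vm|^2}{2\vr}+c_vp(U),\qquad\cE[U]:=\int_QE(U).
\]
Extended by $+\infty$ outside $\mathcal D$, the function $E$ is lower semicontinuous, superlinear, and strictly convex on $\mathcal D$. By Visintin's theorem \cite{Vi},
\begin{equation}\label{Vis}
U_n\rightharpoonup U\text{ in }L^1,\ \ \limsup\cE[U_n]\le\cE[U]<\infty\ \Longrightarrow\ (U_n,E(U_n))\to(U,E(U))\text{ in }L^1.
\end{equation}

We also use the extended variable $z=(\vr,\vm,S,\vJ,\MM,p)$, where $\MM$ is a symmetric matrix. Its first three components are again denoted by $U$. Set
\[
z(U)=\big(U,\,S\vu,\,\vr\vu\otimes\vu,\,p(U)\big),\qquad\FF=\MM+p\II,\qquad\en(z)=\tfrac12\tr\MM+c_vp.
\]
Let $\cC$ be the closed convex hull of $z(\mathcal D)$, and let $q=2\gamma/(\gamma+1)>1$.

\begin{Lemma}\label{L1}
\begin{enumerate}
\item On $\cC$ we have $\MM\ge0$, $p\ge0$, and $\vr^\gamma+S^\gamma+|\vm|^q+|\vJ|^q\le C\en(z)$. Moreover $E(U)\le\en(z)$, with equality only if $z=z(U)$.
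\item The set $\cC$ is stable under increasing $\MM$ and $p$.
\item Given $\vr^*,S^*>0$, there are $p^*,C^*$ such that $(\vr^*,\vm,S^*,\vJ,K\II,p^*)\in\operatorname{int}\cC$ whenever $K\ge C^*(1+|\vm|^2+|\vJ|^2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The inequalities hold on $z(\mathcal D)$ and define closed convex sets. Suppose $E(U)=\en(z)$. If $U=0$, then $z=0$. Otherwise write $z=\lim\int z(V)\,\D\pi_n(V)$ with probability measures $\pi_n$ on $\mathcal D$. By superlinearity they are tight, and any limit has barycenter $U$ and mean energy at most $E(U)$. So the limit is the Dirac mass at $U$. Since $\int E\,\D\pi_n\to E(U)$, we get $\int_{|V-U|>r}(1+E)\,\D\pi_n\to0$ for every $r>0$. As $|z(V)|\le C(1+E(V))$, it follows that $z=z(U)$.

(b) Let $\vr\to0$ in $z(U)$, either with $S=0$ and $\vu=\xi/\sqrt\vr$, or with $\vu=0$ and $p$ fixed. This shows that $\cC$ contains the rays generated by $\MM=\xi\otimes\xi$ and by $p=1$. A closed convex set is stable under translation along any ray it contains.

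(c) For $(\vr,S)$ near $(\vr^*,S^*)$, take the mean of $z(\vr,2\vm-\vr\vJ/S,0)$ and $z(\vr,\vr\vJ/S,2S)$. Its first four components are $(\vr,\vm,S,\vJ)$, while $\MM\le C(|\vm|^2+|\vJ|^2)\II$ and $p\le C$. Now use (b).
\end{proof}

The Legendre transform $E^*$ is finite, non-negative, and of class $C^1$, with $E^*(0)=0$. For $\Psi=(\psi,\vv,\chi)$ put $P=E^*(\Psi)$ and $V=\nabla E^*(\Psi)$. The state $V$ maximizes $V\cdot\Psi-E(V)$. Varying its momentum shows that this momentum equals $\vv$ times its density. Varying $V\mapsto\lambda V$ shows that $p(V)=P$.

Write $\psi=\psi_0-\frac12|\vv|^2$. Then $P$ depends only on $(\psi_0,\chi)$, and the relative energy is
\begin{equation}\label{H1}
H(U|\Psi):=E(U)+P-U\cdot\Psi=\tfrac12\vr|\vu-\vv|^2+H_0,
\end{equation}
where
\begin{equation}\label{H2}
H_0=c_vp+P-\vr\psi_0-S\chi\ge c\big(\sqrt p-\sqrt P\big)^2.
\end{equation}
Indeed, the inequality $H_0\ge0$ for the states $\lambda U$ gives
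\[
\vr\psi_0+S\chi\le\inf_{\lambda>0}\big(\lambda^{\gamma-1}c_vp+P/\lambda\big)=(c_v+1)p^{1/\gamma}P^{1-1/\gamma}.
\]
The resulting lower bound for $H_0$ is homogeneous of degree one. It is positive for $p\ne P$ and vanishes exactly to second order at $p=P>0$. This proves \eqref{H2}.

For a function $\Phi=(\psi,\bfphi,\chi)$ of $(t,x)$ we write
\[
z\cdot D\Phi=U\cdot\partial_t\Phi+\vm\cdot\nabla\psi+\FF:\nabla\bfphi+\vJ\cdot\nabla\chi .
\]
If $\Phi=a(t)\Psi$ with $a>0$, and $P,V,\vv$ are associated with $\Psi$, then the chain rule in $x$ gives
\begin{equation}\label{H3}
z(V)\cdot D\Phi=V\cdot\partial_t\Phi+\Div(aP\vv).
\end{equation}

\subsection{Relaxed solutions}

Let $d$ be the signed distance to $\partial Q$, negative in $Q$. Fix $r_0>0$ such that $d$ is smooth on $\{|d|\le4r_0\}$, and let $\nu\in C_c^\infty(\R^N;\R^N)$ equal $\nabla d$ there.

A vector measure $z$ on $\Qb$ is \emph{$\cC$-valued} if all mollifications of its extension by zero take values in $\cC$. In that case $U,\vJ\in L^q(Q)$, the measures $\MM$ and $p$ are non-negative, and the absolutely continuous part of $z$ lies in $\cC$ a.e. The set $\cZ(\cE)$ of such measures with $\int_{\Qb}\en(z)\le\cE$ is convex and weakly-$*$ compact. Let $\cT$ be the cone of all $\Phi=(\psi,\bfphi,\chi)\in C_c^\infty([0,\infty)\times\Qb)$ with $\chi\ge0$ and $\bfphi\cdot\vn|_{\partial Q}\le0$.

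\begin{Definition}
A \emph{relaxed solution} with datum $U_0$ and energy bound $\cE$ is a weakly-$*$ measurable map $z:(0,\infty)\to\cZ(\cE)$ such that
\begin{equation}\label{X1}
\int_QU_0\cdot\Phi(0)+\int_0^\infty\!\!\int_{\Qb}z\cdot D\Phi\le0\quad\text{for all }\Phi\in\cT.
\end{equation}
It \emph{conserves entropy} if the restriction $\chi\ge0$ can be dropped.
\end{Definition}

The sign condition on $\bfphi\cdot\vn$ says that the wall can only push the gas.

By \eqref{X1}, $\vr$ and $\vm$ are weakly continuous in time and $S$ has one-sided weak limits. We take $U$ left continuous with $U(0)=U_0$. Then $\cE[U(t)]\le\cE$ for all $t>0$, and
\begin{equation}\label{X2}
\Big[\int_QU\cdot\Phi\Big]_{t_1}^{t_2}\ge\int_{t_1}^{t_2}\!\!\int_{\Qb}z\cdot D\Phi\quad\text{for }\Phi\in\cT,\ 0\le t_1\le t_2.
\end{equation}
Hence a relaxed solution may be stopped at any time $t$ and continued by any relaxed solution with datum $U(t)$. Convex combinations and weak-$*$ limits of relaxed solutions are relaxed solutions, with the corresponding data and energy bounds.

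We use the minimax theorem \cite{Si} in the following form. Let $B(z,\Phi)$ be continuous and affine in $z$ on a compact convex set, and linear in $\Phi$ on a convex cone. If $\min_zB(z,\Phi)\le0$ for each $\Phi$, then some $z$ satisfies $B(z,\Phi)\le0$ for all $\Phi$. For related uses of duality in conservation laws see Brenier \cite{Br} and Eiter, Lasarzik \cite{EL}.

\begin{Lemma}\label{L2}
If $\cE>0$ and $\cE[U_0]\le\cE$, there is an entropy conserving relaxed solution with datum $U_0$ and energy bound $\cE$.
\end{Lemma}

\begin{proof}
Fix $\Phi$, with no sign condition on $\chi$, and fix $\ep>0$. Put
\[
h(t)=\min_{a\ge\ep}\ a\Big(\cE+\int_QE^*(\Phi(t)/a)\Big).
\]
Let $a(t)$ be the least minimizer, which is bounded and measurable, and let $V=\nabla E^*(\Phi/a)$. The derivative in $a$ of the minimized expression is $\cE-\cE[V]$, so $\cE[V(t)]\le\cE$. The function $h$ is Lipschitz with $h'=\int_QV\cdot\partial_t\Phi$ a.e. It equals $\ep\cE$ for large $t$, and $h(0)\ge\int_QU_0\cdot\Phi(0)$ by Young's inequality.

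By \eqref{H3} and $P\vv\cdot\vn\le0$, the left-hand side of \eqref{X1} for $z=z(V)$ is at most $\ep\cE$. As $\ep$ is arbitrary, the minimax theorem applies.
\end{proof}

\begin{Lemma}\label{L3}
The finite energy weak solutions are exactly the relaxed solutions with $z=z(U)$ and $\cE[U(t)]=\cE[U_0]$ for a.a. $t$.
\end{Lemma}

\begin{proof}
We only need to check that a weak solution satisfies \eqref{X1} when $\bfphi\cdot\vn\le0$. Let $\kappa$ be smooth and non-decreasing, with $\kappa=0$ on $(-\infty,-1]$ and $\kappa(0)=1$. Put $\bfphi_r=\kappa(d/r)(\bfphi\cdot\nu)\nu$. The field $\bfphi-\bfphi_r$ is admissible in the momentum equation. Since $\FF\ge0$ and $\bfphi\cdot\nu\le C|d|$, we have $\FF:\nabla\bfphi_r\le C|\FF|1_{\{|d|<r\}}$. As $\FF$ is integrable, we conclude by letting $r\to0$.
\end{proof}

\subsection{The branching time}\label{B}

Let $\cE=\cE[U_0]$, and consider all relaxed solutions with datum $U_0$ and energy bound $\cE$. Define
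\[
T^*=\inf\big\{t>0:\ \cE[U(t)]<\cE\text{ for one of these solutions}\big\}.
\]
For $t<T^*$, strict convexity applied to the mean of two solutions shows that $U(t)$ is the same for all of them. By Lemma \ref{L1}(a), $z=z(U)$ on $(0,T^*)$. By Lemma \ref{L2}, $U$ conserves entropy there. It is therefore weakly continuous, and \eqref{Vis} shows that $U$ and $E(U)$ are continuous in $L^1$ on $[0,T^*)$. With Lemma \ref{L3}, this proves Theorem \ref{T1}(b) except for the local energy balance. It also proves (a) if $T^*=\infty$.

Suppose $T^*<\infty$. There are $t_n\ge T^*$, $t_n\to T^*$, and relaxed solutions $z_n$ with $\cE[U_n(t_n)]=\cE-\delta_n<\cE$. By Lemma \ref{L2} we may assume that $z_n$ has the energy bound $\cE-\delta_n$ after the time $t_n$. Then $z=\sum_{n\ge1}2^{-n}z_n$ satisfies
\begin{equation}\label{B1}
\int_{\Qb}\en(z(t))\le\cE-\sum_{t_n<t}2^{-n}\delta_n\quad\text{for a.a. }t,
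\end{equation}
and the sum is positive for all $t>T^*$.

\subsection{Regularization}

A \emph{gauge} is a positive, continuous, non-decreasing function on $(0,\infty)$. Every function with a positive infimum on each interval $[t,\infty)$, $t>0$, dominates a gauge.

\begin{Proposition}\label{P1}
Let $z$ be a relaxed solution of positive mass. Suppose $\int_{\Qb}\en(z(t))\le\cE-g(t)$ for a.a. $t$, where $g$ is a gauge. Then there are a relaxed solution $\bar z$ with the same datum and a vector field $\vG$, both continuous on $(0,\infty)\times\Qb$, such that
\[
\bar z\in\operatorname{int}\cC,\qquad\int_Q\en(\bar z(t))=\cE,\qquad\iint\big(\en(\bar z)\partial_t\varphi+\vG\cdot\nabla\varphi\big)=0
\]
for all $t>0$ and all $\varphi\in C^1_c((0,\infty)\times\Qb)$.
\end{Proposition}

We first collect three tools.

\subsubsection{Rigid motions}
Let $\mathfrak k$ be the space of infinitesimal rigid motions tangent to $\partial Q$. It is the Lie algebra of the compact group of rigid motions preserving $Q$. Let $\Pi$ be the $L^2(Q)$-orthogonal projection onto $\mathfrak k$. For a relaxed solution, $\Pi\vm(t)$ is a constant $\zeta_0$.

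A non-zero element of $\mathfrak k$ vanishes only on a null set. Hence, by weak compactness,
\begin{equation}\label{K1}
\int_Q\vr|\zeta|^2\ge c\|\zeta\|_{L^\infty(Q)}^2\quad\text{for }\zeta\in\mathfrak k,
\end{equation}
uniformly for $\vr\ge0$ of fixed positive mass in a bounded subset of $L^\gamma$.

\subsubsection{Positive stresses}
Let $0\le h\in C(\Qb)$ vanish for $|d|\ge2r_0$. Solve $\Div(k\nu)=h$ along the normal lines, with $k=0$ for $|d|\ge2r_0$, and put $\St_h=k\,\nu\otimes\nu$. Then
\begin{equation}\label{K2}
\St_h\ge0,\qquad\Div\St_h=h\nu,\qquad\int_Q\tr\St_h=\int_Qh|d|.
\end{equation}
The field $\St_h$ is continuous on $\Qb$, and smooth if $h$ is. General forces are handled by the next lemma, proved in the Appendix.

\begin{Lemma}\label{L4}
There are a constant $C_0$ and a bounded linear map $(\vf,F)\mapsto\St$ from $C(\Qb;\R^{N+1})$ to $C(\Qb;\R^{N\times N}_{\rm sym})$ with the following property. If $|\vf|\le F$, then $\St\ge0$, $\int_Q\tr\St\le C_0\int_QF$, and
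\[
\int_Q\St:\nabla\bfphi\le\int_Q(\vf-\Pi\vf)\cdot\bfphi\quad\text{for all }\bfphi\in C^1(\Qb;\R^N),\ \bfphi\cdot\vn|_{\partial Q}\le0.
\]
\end{Lemma}

\subsubsection{Change of variables}
Let $\Xi(\sigma,x)=(t(\sigma),Y(\sigma,x))$ be a smooth diffeomorphism. Put
\[
\alpha=1/t'(\sigma)>0,\quad A=\alpha\nabla Y,\quad\vw=\alpha\partial_\sigma Y,\quad j=\det\nabla Y>0,
\]
and assume
\begin{equation}\label{K3}
AA^T\ge j^{1-\gamma}\II.
\end{equation}
Extend $z$ by zero to $\R^N$. Define $z^\Xi(t(\sigma))$ as the push-forward under $Y(\sigma,\cdot)$ of the measure
\[
\big(\vr,\ A\vm+\vr\vw,\ S,\ A\vJ+S\vw,\ \MM',\ j^{1-\gamma}p\big)(\sigma),
\]
where
\[
\MM'=A\MM A^T+A\vm\otimes\vw+\vw\otimes A\vm+\vr\,\vw\otimes\vw+p\,(AA^T-j^{1-\gamma}\II).
\]
A state with density $\vr$ and velocity $\vu$ becomes the state with density $\vr/j$, velocity $A\vu+\vw$, and the same $s$, with a non-negative matrix added to $\MM$. By Lemma \ref{L1}(b), linearity, and mollification, $z^\Xi$ is $\cC$-valued.

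The continuity equation and the entropy inequality are preserved, as one sees by composing test functions with $\Xi$. For the momentum, test the original mass and momentum equations with $\vw\cdot(\bfphi\circ\Xi)$ and $A^T(\bfphi\circ\Xi)$, and add. If $\partial_t\vm+\Div\FF=\vf$ for a measure $\vf$, this gives
\begin{equation}\label{K4}
\partial_t\vm^\Xi+\Div\FF^\Xi=\Xi_\#(A\vf+\mathbf r),\qquad|\mathbf r|\le C\,(\vr+\en(z))\,|\nabla_{\sigma,x}(A,\vw)|.
\end{equation}

\subsubsection{Proof of Proposition \ref{P1}}
An \emph{approximation} will mean a smooth $\cC$-valued field on $(0,\infty)\times\Qb$, of bounded energy, such that
\[
\partial_t\vr+\Div\vm=0,\quad\partial_tS+\Div\vJ\ge0,\qquad\vm\cdot\vn=\vJ\cdot\vn=0,\ \ \FF\vn\parallel\vn\ \text{ on }\partial Q,
\]
and whose component $U$ has the same weak limit at $t=0+$ as that of $z$. Its \emph{force} and \emph{cost} are
\[
\vf=\partial_t\vm+\Div\FF,\qquad\cN(t)=\int_Q\en+C_0\|\vf(t)\|_{L^1}.
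\]
The cost is convex, and $\Pi\vf=\partial_t\Pi\vm$.

For any gauge $\delta$ there is a smooth non-decreasing $\ell>0$ on $(0,\infty)$ with
\begin{equation}\label{K5}
\ell+\ell'+|\ell''|\le\delta,\qquad\ell(0+)=\ell'(0+)=0.
\end{equation}
Indeed, take $\ell=\sum c_n\kappa_n$, where $\kappa_n$ rises from $0$ to $1$ on $[2^{-n},2^{1-n}]$ and the $c_n>0$ are small.

\medskip\noindent
\emph{Step 1: smoothing.} We claim that for every gauge $\delta$ there is an approximation $z^\delta$ with
\begin{equation}\label{K6}
\int_Q\en(z^\delta)\le\cE-g+\delta,\qquad\|\vf^\delta\|_{L^1}+\|\Pi\vm^\delta-\zeta_0\|_{L^\infty}\le\delta.
\end{equation}

By \eqref{X1}, there is a measure $\mu\ge0$ on $(0,\infty)\times\partial Q$ with
\[
\partial_t\vm+\Div\FF=-\vn\mu\quad\text{in }(0,\infty)\times\R^N.
\]
Testing with $\kappa(d/r)\nu$, with $\kappa$ as in Lemma \ref{L3}, gives $\mu(I\times\partial Q)\le C(r^{1-1/q}+|I|/r)$ for every interval $I$ and all small $r$. Hence $\mu(I\times\partial Q)\le\omega(|I|)$ for a non-decreasing function $\omega$ with $\omega(0+)=0$.

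Let $\ell$ satisfy \eqref{K5} with a small bounded gauge $\delta_1$. For $y=(y_0,y')$ in the unit ball of $\R^{1+N}$, set
\[
\Xi^y(\sigma,x)=\Big(\sigma-K\int_0^\sigma\ell-(1-y_0)\ell(\sigma),\ \ x+\ell(\sigma)\big(y'-2\nu(x)\big)\Big).
\]
Then $\alpha\ge1+K\ell$ and $\nabla Y=\II+O(\ell)$, so \eqref{K3} holds for a large fixed $K$. If $\delta_1$ is small, $\Xi^y$ is a diffeomorphism of $(0,\infty)\times\R^N$ with $t\le\sigma\le2t$. Also $Y(\sigma,\Qb)$ lies in $Q$, at distance at least $\ell(\sigma)$ from $\partial Q$.

Average $z^{\Xi^y}$ against a smooth probability density in $y$, compactly supported in the unit ball. Since $\Xi^y=\Xi^0+\ell(\sigma)y$, the average is smooth. It is $\cC$-valued, vanishes near $\partial Q$, and has the right limit at $t=0+$. Its energy is at most $\cE-g(t)+C\delta_1(2t)$, because $g(\sigma)\ge g(t)$. Both $\Pi\vm-\zeta_0$ and the $L^1$-norm of the force due to $\mathbf r$ in \eqref{K4} are $O(\delta_1(2t))$.

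It remains to treat the wall term. Let $h\ge0$ be the average of $\Xi^y_\#(\alpha\mu)$, which is a smooth function. On $\partial Q$ we have $A\vn=\alpha(\nu(Y)+O(\ell))$ and $|d(Y)|\le3\ell$. So the averaged wall force is $-h\nu+\vf'$, where $|\vf'|+h|d|$ is bounded by the average of $\Xi^y_\#(C\ell\mu)$. After integration in space, the averaging kernel is at most $C/\ell(\sigma)$. For fixed $t$, it vanishes for $\sigma$ outside an interval of length $C\ell(2t)$. Therefore
\[
\int_Q\big(|\vf'|+h|d|\big)(t)\le C\omega\big(C\delta_1(2t)\big).
\]
Adding $\St_h$ to $\MM$ removes the force $-h\nu$. By \eqref{K2}, we obtain \eqref{K6} if $\delta_1$ is small enough.

\medskip\noindent
\emph{Step 2: angular momentum.} There is an approximation $z^1$ on the time interval $(0,2)$ with $\Pi\vm^1=\zeta_0$ and cost at most $\cE-g/2$.

To see this, transform $z^\delta$ by $\Xi(t,x)=(t,Y_t(x))$, where $Y_t$ is a rigid motion of $Q$ determined by
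\[
\partial_tY=(\nabla Y)\zeta,\quad Y_0={\rm id},\qquad\zeta(t)\in\mathfrak k,\quad\Pi(\vr^\delta\zeta)=(Y_t)_*^{-1}\zeta_0-\Pi\vm^\delta .
\]
Here $(Y_t)_*$ is the action on vector fields, which commutes with $\Pi$. By \eqref{K1}, the map $\zeta\mapsto\Pi(\vr^\delta\zeta)$ has a uniformly bounded inverse. It is Lipschitz in $t$ by the continuity equation. We thus have an ODE on a compact group. Gronwall's lemma and $\partial_t\Pi\vm^\delta=\Pi\vf^\delta$ give
\[
|Y_t-{\rm id}|+|\zeta|+|\partial_t\zeta|\le C\delta(t)\quad\text{on }(0,2)\times\Qb.
\]
The new momentum satisfies $\Pi\vm^1=(Y_t)_*\Pi(\vm^\delta+\vr^\delta\zeta)=\zeta_0$. By \eqref{K4} the cost is at most $\cE-g+C\delta$, which suffices for small $\delta$.

\medskip\noindent
\emph{Step 3: entering the interior of $\cC$.} There is an approximation $z^2$ with values in $\operatorname{int}\cC$ and $\Pi\vm^2=\zeta_0$, which is stationary for $t\ge1$ and has cost at most $\cE$ on $(0,\frac12]$.

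Let $\vr^*$ and $\bar S(t)$ be the spatial means of $\vr^1$ and $S^1$, and fix $S^*>\sup\bar S$. Solving Neumann problems, we find smooth gradient fields $\vm',\vJ'$, tangent to $\partial Q$, with
\[
\Div\vm'=\vr^1-\vr^*,\qquad\Div\vJ'=S^1-\bar S.
\]
Note that $\Pi\vm'=0$. Let $b(t)$ be a smooth upper bound for $|\vm'|^2+|\vJ'|^2$ on $(0,2)\times\Qb$. Let $\ep(t)>0$ be smooth and non-decreasing, with $\ep=\ell^2$ on $(0,\frac12]$ and $\ep=1$ on $[1,\infty)$. Here $\ell$ is a new function as in \eqref{K5}. Put
\[
z^2=(1-\ep)z^1+\ep\Big(\vr^*,\ \zeta_0+\frac{\ep'}\ep\vm',\ S^*,\ \frac{\ep'}\ep\vJ',\ C\Big(1+\frac{(\ep')^2}{\ep^2}b\Big)\II,\ p^*\Big).
\]
For large $C$ this lies in $\operatorname{int}\cC$, by Lemma \ref{L1}(c). The continuity equation holds, and
\[
\partial_tS^2+\Div\vJ^2\ge\ep'(S^*-\bar S)\ge0,\qquad\vf^2=(1-\ep)\vf^1+\ep'(\zeta_0-\vm^1)+\partial_t(\ep'\vm').
\]
On $(0,\frac12]$ we have $(\ep')^2/\ep=4(\ell')^2$. So there the cost increases by at most $(\ell+\ell'+|\ell''|)^2$ times a continuous function of $t$ that does not depend on $\ell$. We choose $\ell$ to make this increase at most $g/2$.

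\medskip\noindent
\emph{Step 4: small cost for all times.} The cost of $z^2$ is bounded by a constant $\Lambda$. The distance from $z^2(t,x)$ to $\partial\cC$ is bounded below by a gauge. Fix $\theta\in(0,\frac12]$ with $\theta\Lambda\le g(\frac12)/4$. Let $z^3$ be the field $(1-\theta)z^\delta+\theta z^2$, with $(1-\theta)(\zeta_0-\Pi\vm^\delta)$ added to its momentum. The added field is solenoidal and tangent to $\partial Q$. For a small gauge $\delta$, $z^3$ is therefore an approximation with values in $\operatorname{int}\cC$, and
\[
\Pi\vf^3=0,\qquad\cN\le\cE-g/4+C\delta<\cE.
\]

\medskip\noindent
\emph{Step 5: removing the force.} Choose a smooth $F\ge|\vf^3|$ with $\int_Q(\en(z^3)+C_0F)<\cE$ for all $t$. Let $\St(t)$ be given by Lemma \ref{L4} for $(\vf^3(t),F(t))$. Add $\St+c(t)\II$ to $\MM^3$, with $c(t)>0$ chosen so that the total energy equals $\cE$. The resulting field $\bar z$ takes values in $\operatorname{int}\cC$. It satisfies \eqref{X1}, by integration by parts and Lemma \ref{L4}.

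Finally, $t\mapsto\bar z(t)\in C(\Qb)$ is smooth, and $\partial_t\en(\bar z)$ has mean zero. Let $\vG=\nabla\phi$, where $\Delta\phi=-\partial_t\en(\bar z)$ and $\nabla\phi\cdot\vn=0$. This field is continuous, by the $W^{2,r}$ estimates with $r>N$. \qed

\subsection{Convex integration}\label{CI}

Let $p>0$, $\vu\in\R^N$, and $0<\vr^\gamma\exp(\underline s/c_v)<p$. There is a unique state $U\in\mathcal D$ with density $\vr$, velocity $\vu$, and pressure $p$. Put
\[
Z(\vr,\vu;p)=\big(z(U),\,(E(U)+p)\vu\big).
\]
Interiors of sets of such vectors are taken in the hyperplane where the pressure component equals $p$.

\begin{Lemma}\label{L5}
Let $z\in\operatorname{int}\cC$ have pressure component $p$, and let $\vG\in\R^N$. Then $(z,\vG)$ is an interior point of the convex hull of finitely many $Z(\vr_i,\vu_i;p)$.
\end{Lemma}

\begin{proof}
Let $\mathcal K$ be the closed convex hull of all $Z(\vr,\vu;p)$. Letting $\vr\to0$ with $\vu$ fixed, we see that $\mathcal K$ contains $(z_p,\vG')$ for every $\vG'$, where $z_p=(0,0,0,0,0,p)$. Hence $\mathcal K=\mathcal K'\times\R^N$ for a closed convex set $\mathcal K'$.

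Consider a convex combination $\sum\lambda_iz(U_i)$ with $\sum\lambda_ip_i=p$, where $p_i=p(U_i)$. Omit the terms with $U_i=0$ and put $c_i=(p_i/p)^{1/\gamma}$. The states $U_i/c_i$ have pressure $p$, and $\sum\lambda_ic_i\le1$ by Jensen's inequality. Thus
\[
\sum\lambda_iz(U_i)=\sum\lambda_ic_i\,z(U_i/c_i)+\Big(1-\sum\lambda_ic_i\Big)z_p\in\mathcal K'.
\]
A convex set in finite dimensions has the same interior as its closure. So every point of $\operatorname{int}\cC$ with pressure $p$ is such a combination, and $(z,\vG)$ is interior to $\mathcal K$. For the same reason it is interior to the convex hull of the $Z(\vr,\vu;p)$. Finitely many of these suffice to generate a small simplex around it.
\end{proof}

Our perturbations will have zero pressure component and will solve
\begin{equation}\label{C2}
\partial_t\vr+\Div\vm=0,\quad\partial_t\vm+\Div\MM=0,\quad\partial_tS+\Div\vJ=0,\quad\tfrac12\partial_t\tr\MM+\Div\vG=0.
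\end{equation}

\begin{Lemma}\label{L6}
Let $\hat Z=Z(\vr_1,\vu_1;p)-Z(\vr_2,\vu_2;p)$. There are $\eta\in\R^{1+N}\setminus\{0\}$ and a homogeneous third order operator $\mathcal A(\partial)$ with constant coefficients such that $\mathcal A(\eta)=\hat Z$ and $\mathcal A(\partial)\phi$ solves \eqref{C2} for every smooth scalar $\phi$.
\end{Lemma}

\begin{proof}
Take a unit vector $\xi\perp\vu_1-\vu_2$, and set $\eta=(-\xi\cdot\vu_1,\xi)$, $a_i=(1,\vu_i)$, $b=(0,\xi)$. The operators $L_i=a_i\partial_b-b\,\partial_{a_i}$ produce divergence free fields in $\R^{1+N}$, and $L_i(\eta)=a_i$. Define
\[
\begin{pmatrix}\vr&\vm^T\\ \vm&\MM\end{pmatrix}=(\vr_1L_1\otimes L_1-\vr_2L_2\otimes L_2)\partial_b\phi,\qquad(S,\vJ)=(S_1L_1-S_2L_2)\partial_b^2\phi.
\]
Then $\tr\MM=\partial_b\mathcal B\phi$ for a second order operator $\mathcal B$. Set
\[
\vG=-\tfrac12\xi\,\partial_t\mathcal B\phi+\big(\hat\vG\,\partial_b-\xi\,(\hat\vG\cdot\nabla)\big)\partial_b^2\phi .
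\]
Then \eqref{C2} holds. Since the two pressures agree, $\xi\cdot\hat\vG=\frac12(\xi\cdot\vu_1)\tr\hat\MM$. Hence the symbol of the last operator at $\eta$ is $\hat\vG$.
\end{proof}

We now prove Theorem \ref{T1}(c). Shift $T^*$ to the origin, apply Proposition \ref{P1} to \eqref{B1}, and put $\bar Z=(\bar z,\vG)$. By Lemma \ref{L5} and continuity, $(0,\infty)\times\Qb$ has a locally finite cover by relatively open, relatively compact sets with the following property. On each of them there are finitely many distinct constant pairs $(\vr_i,\vu_i)$ such that, with $X=(t,x)$,
\[
\bar Z(X)\in\mathcal U(X):=\operatorname{int}\operatorname{conv}\{Z_i(X)\},\qquad Z_i(X)=Z(\vr_i,\vu_i;\bar p(X)).
\]
Refine a Whitney decomposition of $(0,\infty)\times Q$ so that each closed cube lies in one of these sets. Every strip $(t_1,t_2)\times Q$ contains a whole cube.

Fix an open cube $O$ of the decomposition. We use the Baire argument of \cite{DS}. Let $\mathcal X_0$ consist of all fields $Z=\bar Z+\tilde Z$ with $Z(X)\in\mathcal U(X)$ on $O$, where $\tilde Z\in C_c^\infty(O)$ solves \eqref{C2}. Its weak closure $\mathcal X$ in $L^2(O)$ is convex, compact, and metrizable.

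Let $Z\in\mathcal X_0$ and $X\in O$. Write $Z(X)=\sum\lambda_iZ_i(X)$ as a convex combination with $\lambda_1\ge\lambda_2\ge\dots$, and put $\hat Z=\frac12\lambda_2(Z_1-Z_2)(X)$. The segment with endpoints $Z(X)\pm\hat Z$ lies in $\mathcal U(X)$. Moreover $|\hat Z|\ge c\dist(Z(X),\{Z_i(X)\})$, where $c>0$ depends only on $O$. With $c/2$ in place of $c$, both properties persist on a small ball around $X$.

On that ball we add $\frac12\lambda_2k^{-3}\mathcal A(\partial)\big(\kappa\sin(k\,\eta\cdot X)\big)$, where $\kappa$ is a cut-off function. This perturbation equals $-\kappa\hat Z\cos(k\,\eta\cdot X)+O(1/k)$. Using finitely many disjoint balls, we get $Z^k\in\mathcal X_0$ with
\[
Z^k\rightharpoonup Z,\qquad\liminf_{k\to\infty}\|Z^k-Z\|_{L^2(O)}^2\ge c'\int_O\dist^2(Z,\{Z_i\}).
\]
Consequently, $Z\in\{Z_i\}$ a.e. whenever $Z$ is a point of continuity of the identity map from $\mathcal X$ to $L^2(O)$ with the norm topology. This map is of Baire class one, so such points are dense in $\mathcal X$. As $\mathcal X$ is convex and not a single point, there are infinitely many of them. Choose distinct ones $Z_O^1,Z_O^2,\dots$

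Let $Z^j=Z^j_O$ on each cube $O$. Then $Z^j=(z(U^j),(E+p)\vu^j)$ a.e. for a state $U^j$, and the local bounds in (c) hold. Each difference $Z_O^j-\bar Z$, extended by zero, solves \eqref{C2} in $\R^{1+N}$. Summing over the cubes gives the local energy balance for $t>0$, and $\cE[U^j(t)]=\cE$ for a.a. $t$.

By this energy bound, all components other than $\vG$ are integrable up to $t=0$. Hence the first three equations in \eqref{C2} hold for $Z^j-\bar Z$ in all of $\R^{1+N}$. So $z(U^j)$ is a relaxed solution with datum $U(T^*)$. We attach it to the solution on $[0,T^*]$ and use Lemma \ref{L3}. This proves (c) and completes the proof of (a).

\subsection{Local energy balance before branching}

Let $0<T<T^*$, and let $U$ be the solution on $[0,T]$. Let $\phi\in C^1([0,T]\times\Qb)$, $0\le\phi\le1$, and suppose that $|\vu|+\vt$ is bounded on the support of $\nabla\phi$. We show that
\[
\mathfrak D(\phi):=\Big[\int_QE\phi\Big]_0^T-\int_0^T\!\!\int_Q\big(E\partial_t\phi+(E+p)\vu\cdot\nabla\phi\big)\le0.
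\]
Since $\mathfrak D(1-\phi)=-\mathfrak D(\phi)$, this implies $\mathfrak D(\phi)=0$ and completes the proof of (b).

\subsubsection{A separating test function}
Let $0<\ep<\cE$. There is no pair $(z,U_T)$, with $z(t)\in\cZ(\cE)$ and $\cE[U_T]\le\cE-\ep$, such that
\[
\int_QU_0\cdot\Phi(0)+\int_0^T\!\!\int_{\Qb}z\cdot D\Phi-\int_QU_T\cdot\Phi(T)\le0\quad\text{for all }\Phi\in\cT.
\]
Otherwise we could continue $z$ from $U_T$ by Lemma \ref{L2} and obtain $T^*\le T$. By the minimax theorem, there is one $\Phi\in\cT$ for which the left-hand side has a positive minimum over all pairs.

Put $n(t,y)=\min_{z\in\cZ(y)}\int_{\Qb}z\cdot D\Phi(t)$. This function is continuous in $t$, and convex and non-increasing in $y\ge0$. Using $z$ piecewise constant in time, we see that the minimum of the middle term is $\int_0^Tn(t,\cE)\dt$. By Lagrange duality,
\[
\max_{U_T}\int_QU_T\cdot\Phi(T)=\inf_{a>0}a\Big(\cE-\ep+\int_QE^*(\Phi(T)/a)\Big).
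\]
After multiplying $\Phi$ by a positive constant, we therefore have
\begin{equation}\label{E1}
\int_QU_0\cdot\Phi(0)+\int_0^Tn(t,\cE)\dt>\cE-\ep+\int_QE^*(\Phi(T)).
\end{equation}

Let $b(t)=-\partial_y^+n(t,\cE)\ge0$, a bounded Borel function. Define
\[
\cL(z)=z\cdot D\Phi+b\,\en(z),\qquad k(t)=\int_Qz(U)\cdot D\Phi-n(t,\cE)\ge0.
\]
By convexity of $n$ in $y$,
\begin{equation}\label{E2}
\int_{\Qb}\cL(z)\ge\int_Q\cL(z(U))-k(t)\quad\text{for every $\cC$-valued measure }z.
\end{equation}

Set $a(t)=1+\int_t^Tb$ and $\Psi=\Phi/a$. Let $P,V,\vv$ be associated with $\Psi$, and let $H=H(U|\Psi)$. For $\Phi'\in\cT$, let $\Sigma(\Phi')\ge0$ be the difference of the two sides of \eqref{X2} for $z(U)$ on $[0,T]$. Then \eqref{E1} reads
\begin{equation}\label{E3}
\int_QH(T)+\Sigma(\Phi)+\int_0^Tk<\ep.
\end{equation}

\subsubsection{Localization}
Let $\beta$ be Lipschitz on $[0,T]\times\Qb$, with $0\le\beta\le1$ and $\nabla\beta=0$ outside the support of $\nabla\phi$. By \eqref{H3},
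\[
\partial_t(aP)+\Div(aP\vv)=\cL(z(V)).
\]
Multiply this by $\beta$, integrate, use $P\vv\cdot\vn\le0$, and combine with the definitions of $\mathfrak D(a\beta)$ and $\Sigma(\beta\Phi)$. We get
\begin{align*}
\mathfrak D(a\beta)\le{}&\Big[\int_Qa\beta H\Big]_0^T+\Sigma(\beta\Phi)+\iint\beta\big(\cL(z(U))-\cL(z(V))\big)\\
&-\iint a\big(H\partial_t\beta+\mathcal G\cdot\nabla\beta\big),\qquad\text{where }\ \mathcal G=H\vu+(p-P)(\vu-\vv).
\end{align*}
We have $\Sigma(\beta\Phi)\le\Sigma(\Phi)$, since $\Sigma((1-\beta)\Phi)\ge0$ by approximation. Apply \eqref{E2} to $(1-\beta)z(U)+\beta z(V)$ and use \eqref{E3}. This yields
\begin{equation}\label{E4}
\mathfrak D(a\beta)\le\ep-\iint a\big(H\partial_t\beta+\mathcal G\cdot\nabla\beta\big).
\end{equation}
If $\beta$ depends only on $t$, then $\mathfrak D(a\beta)=0$. Letting $\beta$ approach the indicator function of $[t,T]$, we obtain
\begin{equation}\label{E5}
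\int_QH(t)\le\ep/a(t)\quad\text{for a.a. }t.
\end{equation}

\subsubsection{The relative flux}
By \eqref{H2}, $|p-P|\le C(H+\sqrt{pH})$. By \eqref{H1}, $\sqrt p\,|\vu-\vv|\le\sqrt{2\vt H}$. Hence
\begin{equation}\label{E6}
|\mathcal G|\le C\big(|\vu|+\sqrt\vt+|\vv|\big)H.
\end{equation}
By \eqref{E2} and Lemma \ref{L1}(b), $\int_Q(a\St:\nabla\vv+\frac b2\tr\St)\ge0$ for every continuous $\St\ge0$. Lemma \ref{L4} with $F=|\vf|$ gives
\[
\int_Q\vf\cdot(\vv-\Pi\vv)\ge-C_0\frac b{2a}\|\vf\|_{L^1}\quad\text{for all continuous }\vf.
\]
Thus $\|\vv-\Pi\vv\|_{L^\infty}\le Cb/a$. Also $\int_Q\vr|\vv|^2\le C$ by \eqref{E5}, so \eqref{K1} controls $\Pi\vv$. Altogether $\|\vv\|_{L^\infty}\le C(1+b/a)$, with $C$ independent of $\ep$.

Finally, take $\beta=\phi/a$ in \eqref{E4}. Since $a\partial_t\beta\ge\partial_t\phi$, the bounds \eqref{E5} and \eqref{E6} give
\[
\mathfrak D(\phi)\le\ep+C\ep\int_0^T\Big(1+\frac b{a^2}\Big)\dt\le\ep+C\ep(T+1).
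\]
Here we used $b/a^2=(1/a)'$. Letting $\ep\to0$ completes the proof of Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2} and Corollary \ref{C1}}\label{W}

\subsection{Relative energy}

We use the relative energy method of Dafermos \cite{Da}. Let $\Psi=(\psi_0-\frac12|\vv|^2,\vv,\chi)$ be smooth, with $\vv\cdot\vn=0$, $\chi\ge0$, and $\psi_0,\chi$ independent of time. Put
\[
\MM_{\vv}=\MM-\vm\otimes\vv-\vv\otimes\vm+\vr\,\vv\otimes\vv,
\]
which is non-negative on $\cC$. A direct computation gives $z\cdot D\Psi=\MM_{\vv}:\nabla\vv+\mathcal R$, where
\[
\mathcal R=(\vm-\vr\vv)\cdot(\partial_t\vv+\vv\cdot\nabla\vv)+p\Div\vv+\vm\cdot\nabla\psi_0+\vJ\cdot\nabla\chi .
\]
For a relaxed solution with energy bound $\cE[U_0]$, set
\[
\cH(t)=\cE[U_0]+\int_Q\big(P-U(t)\cdot\Psi(t)\big).
\]
Then $\cH(t)\ge\int_QH(U(t)|\Psi(t))$, with equality at $t=0$. Also $\cH\ge\frac12\int_{\Qb}\tr\MM_{\vv}$ for a.a. $t$. By \eqref{X2},
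\begin{equation}\label{W1}
\cH(\tau)\le\cH(0)+2\int_0^\tau\|\nabla\vv\|_{L^\infty}\cH\dt-\int_0^\tau\!\!\int_{\Qb}\mathcal R .
\end{equation}

\subsection{Removing a shear wave}

Let $\mathcal Y$ be the set of states of finite energy and fixed mass $M>0$, with the metric $\|U-U'\|_{L^1}+|\cE[U]-\cE[U']|$. For a bounded field $\vw$ write $U\oplus\vw=(\vr,\vm+\vr\vw,S)$.

The idea of the next lemma is that two copies of a fast shear wave, drifting slowly in opposite directions, soon cancel in the mean.

\begin{Lemma}\label{L7}
Let $\cO$ be a neighbourhood of $U\in\mathcal Y$, and let $a,\ep>0$. For all large $\lambda$, the state $U^\lambda=U\oplus a\sin(\lambda x_1)\ve_2$ has a neighbourhood $\cO'$ with the following property. Every $U'\in\cO'$ is the datum of a relaxed solution with energy bound $\cE[U']+\frac12M\ep^2$ whose state at the time $t_\lambda=\pi/(2\ep\lambda)$ belongs to $\cO$.
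\end{Lemma}

\begin{proof}
Let $z^\pm$ be entropy conserving relaxed solutions with data $U'\oplus(\pm\ep\ve_1)$, each having the energy of its datum as its bound. Their mean has datum $U'$ and the required energy bound. Let $U^\pm$ be their states at the time $t_\lambda$, and let $\bar U=\frac12(U^++U^-)$.

It suffices to show that $\bar U\to U$ in $\mathcal Y$ along any sequence for which $\lambda\to\infty$ and $\dist(U',U^\lambda)\to0$. Since $t_\lambda\to0$ and the fluxes are bounded measures, we have $U^\pm\rightharpoonup U\oplus(\pm\ep\ve_1)$. Hence $\bar U\rightharpoonup U$. By \eqref{Vis} it remains to prove $\limsup\cE[\bar U]\le\cE[U]$.

Let $\delta>0$. There is $\Psi_0=(\psi_0-\frac12|\vv_0|^2,\vv_0,\chi)\in C_c^\infty(Q)$ with $\chi\ge0$ and $\int_QH(U|\Psi_0)<\delta$. To find it, take $\nabla E(U)$ on the set where $\vr>0$ and $|\nabla E(U)|\le K$, and zero elsewhere. Its last component is $\vt$ or $0$. Then let $K$ be large and approximate boundedly. Choose also $\kappa\in C_c^\infty(Q;[0,1])$ with $\int_{\{\kappa\ne1\}}\vr<\delta$.

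Apply \eqref{W1} to $z^\pm$, with these $\psi_0,\chi$ and with
\[
\vv^\pm=\vv_0\pm\ep\kappa\,\ve_1+a\kappa\sin(\Theta^\pm)\,\ve_2,\qquad\Theta^\pm=\lambda\big(x_1-t(\vv_0\cdot\ve_1\pm\ep\kappa)\big).
\]
For $t\le t_\lambda$, the functions $(\partial_t+\vv^\pm\cdot\nabla)\Theta^\pm$ and $\partial_2\Theta^\pm$ are bounded uniformly in $\lambda$. Hence so is $\int_{\Qb}\mathcal R$, while $\|\nabla\vv^\pm\|_{L^\infty}\le a\lambda+O(1)$. By \eqref{H1}, $\limsup\cH^\pm(0)\le C\delta$. Gronwall's lemma yields
\begin{equation}\label{W2}
\limsup\int_Q\Big(\tfrac12\vr^\pm|\vu^\pm-\vv^\pm(t_\lambda)|^2+H_0(U^\pm)\Big)\le C\delta,
\end{equation}
where $C$ depends only on $a$ and $\ep$.

By \eqref{W2}, weak convergence, and $H_0(U)\ge0$, we have $\limsup\int_Qc_vp(U^\pm)\le\int_Qc_vp(U)+C\delta$. The states $U^\pm$ do not depend on $\delta$. So \eqref{Vis}, applied to $(\vr^\pm,0,S^\pm)$, shows that $\vr^\pm\to\vr$ in $L^1$.

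Put $\vw^\pm=\vv^\pm(t_\lambda)-\vv_0$. Then
\[
2(\bar\vm-\bar\vr\vv_0)=\sum_\pm\vr^\pm\big(\vu^\pm-\vv^\pm(t_\lambda)\big)+\vr^+\vw^++\vr^-\vw^-.
\]
Where $\kappa=1$, the two phases differ by $\pi$ at the time $t_\lambda$, so $\vw^+=-\vw^-$. Therefore
\[
\int_Q\frac{|\vr^+\vw^++\vr^-\vw^-|^2}{\bar\vr}\le C\|\vr^+-\vr^-\|_{L^1}+C\int_{\{\kappa\ne1\}}\bar\vr .
\]
With \eqref{W2} and the convexity of $H_0$, this gives $\limsup\int_QH(\bar U|\Psi_0)\le C\delta$. Since $\bar U\rightharpoonup U$ and $H(U|\Psi_0)\ge0$, we conclude that $\limsup\cE[\bar U]\le\cE[U]+C\delta$.
\end{proof}

\subsection{Instantaneous branching}

Let $U^0$ be the given datum, $M$ its mass, $\cO_0=\mathcal Y$, and $\ep_k=a_{k+1}/2$. We define $U^k=U^{k-1}\oplus a_k\sin(\lambda_kx_1)\ve_2$ inductively. We take $\lambda_k$ so large that Lemma \ref{L7} applies to $(\cO_{k-1},U^{k-1},a_k,\ep_k)$, and that
\[
\frac\pi{2\ep_k\lambda_k}\le2^{-k},\qquad\cE[U^k]\ge\cE[U^{k-1}]+\tfrac15Ma_k^2.
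\]
The second condition can be met because the energy increment tends to $\frac14Ma_k^2$ as $\lambda_k\to\infty$. Let $\cO_k$ be the resulting neighbourhood of $U^k$, reduced so that
\[
\cE[U']+\tfrac12M\ep_k^2\le\cE_k:=\cE[U^k]+\tfrac16Ma_{k+1}^2\quad\text{for }U'\in\cO_k.
\]
The states $U^k$ converge in $\mathcal Y$ to the datum $U^\infty$ of the theorem, and $\cE_k<\cE[U^\infty]$ for all $k$.

Fix $j\ge1$ and let $k>j$. Starting from $U^k$, we pass successively to $\cO_{k-1},\dots,\cO_j$. This takes a time at most $2^{-j}$, and the energy stays below $\cE[U^\infty]$. We then continue by Lemma \ref{L2} with the bound $\cE_j$.

Letting $k\to\infty$, we obtain a relaxed solution with datum $U^\infty$ and energy bound $\cE[U^\infty]$. Its energy is at most $\cE_j$ for $t>2^{-j}$. Hence $T^*\le2^{-j}$ for every $j$, that is, $T^*=0$.

Now consider a solution from Theorem \ref{T1}(c). The weak limit $U(0+)$ has the same density and momentum as $U^\infty$. Its entropy is no smaller and its total energy is no larger. As $E$ is strictly increasing in $S$, we get $U(0+)=U^\infty$. Strong convergence follows from \eqref{Vis}. This proves Theorem \ref{T2}.

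\subsection{Proof of Corollary \ref{C1}}

By Theorem \ref{T2}, the data with $T^*=0$ are dense. Fix one, and consider the solution $Z^1$ constructed in Section \ref{CI}. For $t>0$, its components $\vr,\vm,S,E$ are weakly continuous in time. For a.a. $t_0>0$ their values at $t_0$ form a finite energy datum with $E=E(U)$. This datum tends to the original one as $t_0\to0$.

For $j\ge1$, use $Z_O^j$ on the cubes contained in $\{t>t_0\}$ and $Z_O^1$ on all other cubes. These solutions share the state at $t_0$ and differ on every later time interval. They have the stated bounds on every $[t_0,T]$. We take $t_0$ as the initial time.

By convexity, $E(t)\ge E(U(t))$ for every $t$. So the entropy computed from $[\vr,\vm,E](t)$ is at least the one given by $S(t)$, and the entropy inequality holds at every time. The solutions are therefore strict. \qed

\section{Proof of Theorem \ref{T3}}\label{N}

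There are $\vw\in C_c^\infty(Q;\R^N)$, $\vw\not\equiv0$, and $\varpi\in C_c^\infty(Q)$ with
\[
\Div\vw=0,\qquad\vw\cdot\nabla\vw+\nabla\varpi=0,\qquad\vw\cdot\nabla\varpi=0.
\]
For $N=2$ take a radial vortex. For $N=3$ this is Gavrilov's theorem \cite{Ga}. Such flows were used to build steady compressible solutions in \cite{FF}.

The function $\varpi$ is not identically zero, since $\int_Q|\vw|^2=-N\int_Q\varpi$. By Sard's theorem, its range contains a non-degenerate compact interval $I$ of regular values with $0\notin I$. On the compact set $\varpi^{-1}(I)$ neither $\nabla\varpi$ nor $\vw$ vanishes. By the coarea formula, $\|\phi(\varpi)\vw\|_{L^r(Q)}$ is comparable to $\|\phi\|_{L^r(I)}$ for $\phi$ supported in $I$.

We shall choose $\phi_j\in C_c^\infty(I)$ with disjoint supports and $\sum\|\phi_j\|_{L^2}^2\le1$. For $1\le k\le\infty$, set
\[
\vv_k=\sum_{j\le k}\phi_j(\varpi)\,\vw,\qquad\log r_k=\sum_{j\le k}\int_{-\infty}^{\varpi}\phi_j^2 .
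\]
For finite $k$ these fields are smooth, and
\begin{equation}\label{N1}
\Div\vv_k=0,\qquad\vv_k\cdot\nabla r_k=0,\qquad\vv_k\cdot\nabla\vv_k+\nabla\log r_k=0.
\end{equation}
Take for $\phi_j$ a bump of height $A_j$ and width comparable to $A_j^{-3}$. If $A_j$ is large enough, then
\[
\|\phi_j\|_{L^3}\ge1,\qquad\|\phi_j\|_{L^{3-1/j}}\le2^{-j},\qquad\|\phi_j\|_{L^2}^2\le2^{-j}\exp\Big(-2\sum_{k<j}k\|\nabla\vv_k\|_{L^\infty}\Big).
\]
Our datum is $\vr_0=r_\infty$, $\vt_0=1$, $\vu_0=\vv_\infty$. It has the properties stated in the theorem, and $\vu_0\notin L^3(Q)$.

Consider either a finite energy weak solution or a strict solution with this datum. Use $\vv=\vv_k$, $\chi=1$, $\psi_0=c_v+1+\underline s+\log r_k$, for which $P=r_k$. The relative energy is
\[
H_k=\tfrac12\vr|\vu-\vv_k|^2+c_v\vr(\vt-1-\log\vt)+\Big(\vr\log\frac\vr{r_k}-\vr+r_k\Big).
\]
All three terms are non-negative, whether or not $s\ge\underline s$. Since $\chi$ is constant, the derivation of \eqref{W1} uses only \eqref{M1}, \eqref{M2}, conservation of the total energy, and $\int_Q\vr s(t)\ge\int_Q\vr_0s_0$. So \eqref{W1} holds for both kinds of solution.

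By \eqref{N1}, $\mathcal R=0$. Hence, for a.a. $t\le k$,
\[
\int_QH_k(t)\le C\exp\big(2k\|\nabla\vv_k\|_{L^\infty}\big)\sum_{j>k}\|\phi_j\|_{L^2}^2\le C2^{-k}.
\]
Fatou's lemma gives $(\vr,\vu,\vt)(t)=(\vr_0,\vu_0,1)$ for a.a. $t$. Thus the solution from Theorem \ref{T1}(a) is unique. Moreover $|(E+p)\vu|\ge\frac12|\vu_0|^3\notin L^1(Q)$, so no strict solution exists. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{L4}}

We carry the force along segments into the interior of $Q$, where it becomes smooth.

Let $\kappa\in C^\infty(\Qb;[0,1])$ equal $1$ for $|d|\le r_0$ and $0$ for $|d|\ge2r_0$. Let $\eta$ be a smooth radial probability density supported in $\{|\xi'|\le r_0/2\}$, with $\int\eta\,\xi'\otimes\xi'\,\D\xi'=c\II$. For $y\in\Qb$ put
\[
k(y,\xi)=c^{-1}\eta(\xi')\big(r_0F(y)-\vf(y)\cdot\xi'\big)\ge0,\qquad\xi'=\xi+r_0\kappa(y)\nu(y).
\]
On the support of $k$, the segment $[y,y+\xi]$ lies in $\Qb$ and $d(y+\xi)\le-r_0/2$. Moreover
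\[
\int k\,\xi\,\D\xi=-\vf-h\nu,\qquad h=c^{-1}r_0^2\kappa F\ge0.
\]

Define $\St_1\ge0$ by its action on continuous matrix fields $\mathbb A$:
\[
\int_Q\St_1:\mathbb A=\int_Q\int_{\R^N}\int_0^1k(y,\xi)\,\xi\otimes\xi:\mathbb A(y+\tau\xi)\,\D\tau\,\D\xi\,\D y .
\]
Substituting $x=y+\tau\xi$, we see that $\St_1$ is obtained from $(\vf,F)$ by an integral operator. Its kernel is continuous off the diagonal and bounded by $C|x-y|^{1-N}$. Thus $\St_1\in C(\Qb)$ and $\int_Q\tr\St_1\le C\int_QF$.

Taking $\mathbb A=\nabla\bfphi$ and using \eqref{K2}, we obtain
\begin{equation}\label{A1}
\int_Q(\St_1+\St_h):\nabla\bfphi\le\int_Q(\vf+\vf_1)\cdot\bfphi,\qquad\vf_1(x)=\int_Qk(y,x-y)(x-y)\,\D y,
\end{equation}
whenever $\bfphi\cdot\vn\le0$, with equality if $\bfphi\cdot\vn=0$. Taking $\bfphi\in\mathfrak k$ shows that $\vf_2=\vf_1+\Pi\vf$ is orthogonal to $\mathfrak k$. Every $C^l$ norm of $\vf_2$ is bounded by $C_l\int_QF$.

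By Korn's inequality and the Lax--Milgram lemma, there is a unique $\vw\in H^1(Q;\R^N)$, tangent to $\partial Q$ and orthogonal to $\mathfrak k$, such that
\[
\int_Q\nabla^{\rm sym}\vw:\nabla\bfphi=-\int_Q\vf_2\cdot\bfphi\quad\text{for all tangent }\bfphi .
\]
This is the Lam\'e system with slip boundary conditions. By elliptic regularity \cite{ADN}, $\vw$ is smooth on $\Qb$, with $(\nabla^{\rm sym}\vw)\vn\parallel\vn$ and $|\nabla\vw|\le C_1\int_QF$. Hence
\[
\St_2=\nabla^{\rm sym}\vw+C_1\Big(\int_QF\Big)\II
\]
is non-negative and satisfies $\int_Q\St_2:\nabla\bfphi\le-\int_Q\vf_2\cdot\bfphi$ when $\bfphi\cdot\vn\le0$. By \eqref{A1}, the sum $\St=\St_1+\St_h+\St_2$ has all the required properties. \qed

\subsection{Random initial data}

The set $\{T^*<t\}$ is the union over $n$ of the sets of data admitting a relaxed solution, with bound $\cE[U_0]$, whose energy is at most $\cE[U_0]-1/n$ after the time $t-1/n$. These sets are closed, by weak-$*$ compactness. So $T^*$ is a Borel function of the datum.

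The properties in Theorem \ref{T1}(a), (c) amount to countably many conditions on integrals of Borel functions of the solutions. They therefore define a Borel set of pairs consisting of a datum and a solution, or a sequence of solutions, in $L^1_{\rm loc}([0,\infty)\times\Qb)$. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} states that a Borel relation between Polish spaces has a universally measurable selection. It applies to this set, and likewise to the choice of $(\lambda_k)$ in Theorem \ref{T2}.

Since $\mathfrak F_0$ is complete, an $\mathfrak F_0$-measurable datum thus yields $\mathfrak F_0$-measurable solutions of the deterministic system. Formula \eqref{R1} turns them into adapted solutions of \eqref{I1}, \eqref{I2}.

\end{document}
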